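\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LTL}{\msf{LTL}}
\newcommand{\CTL}{\msf{CTL}}
\newcommand{\ATL}{\msf{ATL}}
\newcommand{\NP}{\msf{NP}}
\newcommand{\PSPACE}{\msf{PSPACE}}
\newcommand{\NEXP}{\msf{NEXPTIME}}
\newcommand{\Op}{\msf{Op}}
\newcommand{\prop}{\msf{Prop}}
\newcommand{\len}{\msf{len}}
\newcommand{\size}{\msf{size}}
\newcommand{\Learn}[2]{\msf{L}^{#1}_{\msf{Learn}}(#2)}
\newcommand{\hub}{\msf{hub}}
\newcommand{\one}{\msf{one}}
\newcommand{\zero}{\msf{zero}}
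\newcommand{\Odd}{\msf{Odd}}
\newcommand{\Even}{\msf{Even}}
\newcommand{\pre}{\msf{pre}}
\newcommand{\ext}{\msf{ext}}
\newcommand{\tr}{\msf{tr}}
\newcommand{\sep}{\msf{sep}}
\newcommand{\fin}{\msf{end}}
\DeclareMathOperator{\lX}{\mathbf{X}}
\DeclareMathOperator{\lF}{\mathbf{F}}
\DeclareMathOperator{\lG}{\mathbf{G}}
\DeclareMathOperator{\lU}{\mathbf{U}}
\DeclareMathOperator{\lR}{\mathbf{R}}
\DeclareMathOperator{\lW}{\mathbf{W}}
\DeclareMathOperator{\lM}{\mathbf{M}}

\title{The Complexity of Learning Branching-Time Properties:\\ Binary Bounds and Exponential Inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a small $\CTL$ or $\ATL$ formula that separates positive from negative examples. This problem is known to be $\NP$-complete when the bound on the formula is written in unary, while binary bounds and approximation were left open. We show that, in every fragment with the next operator, deciding whether there is a separating formula of a given length is $\PSPACE$-complete. It is even $\PSPACE$-hard to approximate the minimal length within a factor $2^{n^{1-\varepsilon}}$ on samples of size $n$, which is essentially optimal. Moreover, it is $\NP$-hard to tell whether the minimal length is at most $n$ or at least $2^{n^{1-\varepsilon}}$. These lower bounds need only two examples and one proposition, and they also apply to distinguishing formulas in Hennessy--Milner logic. When repeated sub-formulas are counted once, we show that learning with a binary bound is $\NP$-complete, $\PSPACE$-complete or $\NEXP$-complete, depending on the Boolean connectives allowed.
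\end{abstract}

\section{Introduction}

Writing temporal specifications by hand is slow and error-prone. This has motivated algorithms that learn them from examples of system behavior, first for Linear Temporal Logic ($\LTL$)~\cite{NG18}, and more recently for Computation Tree Logic ($\CTL$) and Alternating-time Temporal Logic ($\ATL$)~\cite{PSS24,BNRfm}. The same task is studied in concurrency theory, where a formula explains why two processes differ~\cite{Cle90,MG23}, and in description logic, where it is called concept fitting~\cite{FJV25}. In each case a person is meant to read the formula, so it should be small.

The underlying decision problem is \emph{passive learning}: given positive examples, negative examples and a bound $B$, is there a formula no larger than $B$ that accepts the former and rejects the latter? Bordais, Neider and Roy~\cite{BNR} classified this problem for $B$ written in unary, which places it in $\NP$. They conclude with two questions: what happens when $B$ is written in binary, and are there efficient approximation algorithms? For branching-time logics the encoding of $B$ matters, since the shortest separating formula can be exponentially long~\cite{FG10}.

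We address both questions for $\CTL$ and $\ATL$ with the next operator $\lX$. Two measures of formulas are in use, and we treat both. The \emph{length} is the number of nodes of the syntax tree, as in~\cite{MFL,FJV25}. The \emph{size} is the number of distinct sub-formulas, as in~\cite{BNR}.

\textbf{Table~\ref{tab:summary} lists the exact complexities that we obtain.} Our main result, Theorem~\ref{thm:gap}, is a gap theorem behind the length column. It produces samples of size $n$, with one positive and one negative Kripke structure, that fall into one of two cases. Either a plain sequence of operators $\exists\lX$ and $\forall\lX$ applied to a proposition separates them, or every separating $\CTL$-formula has length at least $2^{n^{1-\varepsilon}}$. Telling the cases apart is $\NP$-hard when the sequence has length at most $n$, and $\PSPACE$-hard when it may have length $2^{n^{\varepsilon}}$. This has three consequences, proved in Section~\ref{sec:length}.
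\begin{itemize}
\item Partition refinement finds a separating $\CTL$-formula of length $2^{O(n)}$ in polynomial time. Unless $\msf{P}=\PSPACE$, the resulting approximation ratio cannot be improved to $2^{n^{1-\varepsilon}}$.
\item If a separating formula of length $s$ exists, enumeration finds one in time $2^{O(s)}n^{O(1)}$. Under the Exponential Time Hypothesis this is optimal, even for algorithms that may print a separating formula of \emph{any} length.
\item Computing the least number of modalities in a Hennessy--Milner formula that distinguishes two states is $\PSPACE$-complete.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Operators allowed besides $\lX$ & Length & Size\\ \hline
any, with boundedly many binary sub-formulas & $\PSPACE$-c & $\PSPACE$-c\\ \hline
at least $\{\wedge,\vee\}$, $\{\neg,\wedge\}$ or $\{\neg,\vee\}$ (e.g.\ the full logic) & $\PSPACE$-c & $\NP$-c\\ \hline
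only $\wedge$ or only $\vee$, possibly with $\lF$ and $\lG$ & $\PSPACE$-c & $\NEXP$-c\\ \hline
any other set & $\PSPACE$-c & in $\NEXP$\\ \hline
\end{tabular}
\caption{Complexity of learning $\CTL$ and $\ATL$ formulas with the bound written in binary.}
\label{tab:summary}
\end{table}

The size column is established in Section~\ref{sec:size}. It is a trichotomy that covers all sets of operators between $\{\lX\}$ and $\{\lX,\lF,\lG,\neg,\wedge,\vee\}$. In particular, learning with only $\lX$ and $\wedge$ is unconditionally outside $\NP$, although learning in the full logic is in $\NP$.

\paragraph{Related Works.}
Besides~\cite{BNR}, the closest works are~\cite{MG23} and~\cite{FJV25}. Martens and Groote~\cite{MG23} prove that minimizing a distinguishing Hennessy--Milner formula is $\NP$-hard, and $\NP$-complete when sub-formulas are shared. Funk, Jung and Voellmer~\cite{FJV25} prove that fitting $\mathcal{ALC}$ concepts with a unary bound is $\NP$-complete, already for two examples. They also exclude efficient PAC learning of $\mathcal{ALC}$ under a cryptographic assumption. For learners that output a concept, we obtain this from $\NP\neq\msf{RP}$.

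For $\LTL$ without until on finite words, Mascle, Fijalkow and Lagarde~\cite{MFL} show that separating formulas of polynomial length suffice. There, a binary bound keeps the problem in $\NP$ and exponential gaps cannot occur. For automata, Pitt and Warmuth~\cite{PW93} exclude approximation within any polynomial of the optimum. Bordais and Neider~\cite{BN25} give general exponential upper bounds on the size of separating formulas. Without any bound, separability in the description logic $\mathcal{EL}$ is $\msf{EXPTIME}$-complete~\cite{FJLPW19}. Lower bounds on length are sensitive to the connectives, since $\Leftrightarrow$ can shorten modal and $\CTL$ formulas exponentially~\cite{BKS24,Pfau26}. Ours hold with all connectives.

We reuse several known ideas. Encoding a choice by a sequence of quantifiers $\exists$ and $\forall$ comes from~\cite{BNR}, and reducing from hitting set from~\cite{MFL,BNR}. Exponential lower bounds on the length of distinguishing formulas go back to~\cite{FG10}. Viewing monotone circuits as alternating graphs~\cite{Imm81} and describing long words by intersections of automata~\cite{Koz77} are classical. The main new ingredient is a structure in which the doubling of formula length depends on the outcome of a hard computation, and on which the fixed-point operators of $\CTL$ give no help.

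\section{Definitions}
\label{sec:def}

\paragraph{Some notations.}
We write $[i,j]$ for $\{i,\ldots,j\}$. Logarithms are in base 2, and all reductions run in polynomial time. A formula is \emph{constant} on a set of states if it holds in all of them or in none.

\subsection{$\CTL$ and $\ATL$: syntax and semantics}

A \emph{Kripke structure} over a set of propositions $\prop$ is a finite directed graph in which every state has a successor and is labeled by a subset of $\prop$, together with a non-empty set of initial states.

\paragraph{Syntax.}
Let $\Op$ be a set of operators taken among $\neg,\lX,\lF,\lG$, the binary temporal operators $\lU,\lW,\lR,\lM$, and the binary Boolean connectives. The $\CTL$-formulas over $\Op$ are given by
\[
\phi ::= p \mid \neg\phi \mid \phi * \phi \mid Q \circ \phi \mid Q(\phi\bullet\phi),
\]
where $p\in\prop$, $Q\in\{\exists,\forall\}$, $*$ is Boolean, $\circ\in\{\lX,\lF,\lG\}$ and $\bullet\in\{\lU,\lW,\lR,\lM\}$. Only operators of $\Op$ may be used, and this also applies to $\neg$.

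We let $\len(\phi)$ be the number of nodes of the syntax tree of $\phi$, where a quantifier and its temporal operator form one node. We let $\size(\phi)$ be the number of distinct sub-formulas, and $\msf{bin}(\phi)$ the number of those whose main operator is binary. No branch of the syntax tree meets a sub-formula twice, so the tree has at most $2^{\msf{bin}(\phi)}$ leaves. A \emph{chain} is a formula $Q_t\lX\cdots Q_1\lX p$. Its length and size are $t+1$.

\paragraph{Semantics.}
The semantics is the standard one, see~\cite{BNR}. Each \emph{fixed-point formula} $\chi$ of one of the forms below satisfies the corresponding expansion law:
\begin{equation}\label{eq:exp}
\begin{aligned}
Q\lF\beta &\equiv \beta\vee Q\lX\chi, &\qquad Q(\alpha\bullet\beta)&\equiv \beta\vee(\alpha\wedge Q\lX\chi) \quad\text{for }\bullet\in\{\lU,\lW\},\\
Q\lG\beta &\equiv \beta\wedge Q\lX\chi, & Q(\alpha\bullet\beta)&\equiv \beta\wedge(\alpha\vee Q\lX\chi) \quad\text{for }\bullet\in\{\lR,\lM\}.
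\end{aligned}
\end{equation}
A structure satisfies a formula if all its initial states do.

In $\ATL$, with any fixed number of agents, $Q$ ranges over coalitions and the models are concurrent game structures with explicit transition tables. We use only two facts about $\ATL$. First, as in $\CTL$, the set of states satisfying a formula can be computed in polynomial time from the sets satisfying its arguments~\cite{AHK02}. Second, a Kripke structure is a game in which only Agent~1 has choices. In such a game a coalition acts as $\exists$ if it contains Agent~1, and as $\forall$ otherwise. Replacing coalitions accordingly increases none of $\len$, $\size$ and $\msf{bin}$. It therefore suffices to prove lower bounds for $\CTL$.

\subsection{Decision problems}

A \emph{sample} is a pair $(\mathcal{P},\mathcal{N})$ of finite sets of models. Its size $n$ is the total number of states, transitions and labels. A formula \emph{separates} it if all models of $\mathcal{P}$ and no model of $\mathcal{N}$ satisfy the formula.

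\begin{definition}
Let $\msf{L}\in\{\CTL,\ATL\}$, $\mu\in\{\len,\size\}$ and $b\in\N\cup\{\infty\}$. The problem $\Learn{\mu}{\Op,b}$ is the following.
\begin{itemize}
\item Input: a set $\prop$, a sample over $\prop$, and $B\in\N$ written in binary.
\item Output: yes iff some $\msf{L}$-formula $\phi$ over $\Op$ with $\mu(\phi)\le B$ and $\msf{bin}(\phi)\le b$ separates the sample.
\end{itemize}
\end{definition}

One can guess a list of at most $B$ sub-formulas and evaluate them in order. This gives a first upper bound.

\begin{proposition}\label{prop:nexp}
All problems $\Learn{\mu}{\Op,b}$ are in $\NEXP$.
\end{proposition}

\section{Learning short formulas is $\PSPACE$-complete and inapproximable}
\label{sec:length}

\subsection{Our results}

This section establishes the two theorems below.

\begin{theorem}\label{thm:gap}
Let $0<\varepsilon<1/2$. Consider samples made of one positive and one negative Kripke structure over $\{p\}$. Call such a sample of size $n$ \emph{bad} if $p$ occurs at least $2^{n^{1-\varepsilon}}$ times in every $\CTL$-formula that separates it, whatever operators the formula uses.
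\begin{enumerate}
\item It is $\NP$-hard to distinguish bad samples from samples separated by a chain of length at most $n$.
\item It is $\PSPACE$-hard to distinguish bad samples from samples separated by a chain $(\forall\lX\exists\lX)^t\,p$ of length at most $2^{n^{\varepsilon}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:length}
If $\lX\in\Op$, then $\Learn{\len}{\Op,b}$ is $\PSPACE$-complete for all $b\in\N\cup\{\infty\}$.
\end{theorem}

\paragraph{Overview of the reduction.}
The proof of Theorem~\ref{thm:gap} has three steps.
\begin{itemize}
\item We turn an instance of a hard problem into a monotone sequential circuit, which we call a network. For a positive instance, the network can \emph{echo} some input, i.e.\ reproduce it on its outputs after a delay. For a negative instance it is \emph{silent}: its outputs always agree with each other.
\item We stack $N$ copies of the network in a Kripke structure, each copy reading the outputs of the one below. The operators $\forall\lX\exists\lX$ perform one step of all copies. If the network echoes, a chain carries a signal from the bottom to the top.
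\item If the network is silent, we show that a formula can tell two outputs of a copy apart only by combining \emph{two} sub-formulas that are both non-constant on that copy. Each of them must in turn tell apart two outputs of the copy below. Hence the length doubles at each level.
\end{itemize}
The difficulty lies in the last step, since a formula is free to use any operators in any order. Three extra states in each copy ensure that any other use of the operators either does nothing or erases the information in that copy.

\subsection{Monotone networks}

\begin{definition}
A \emph{network} $M$ with $k\ge1$ inputs consists of:
\begin{itemize}
\item a finite set $R$ of \emph{registers}, containing distinct \emph{outputs} $o_0,\ldots,o_k$;
\item a finite set $C$ of \emph{clauses}, each $c\in C$ having a set of members $\msf{mem}(c)\subseteq R\uplus[1,k]$;
\item a non-empty set $\msf{cl}(r)\subseteq C$ for each $r\in R$.
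\end{itemize}
For a \emph{configuration} $s\subseteq R$ and an \emph{input} $u\subseteq[1,k]$, we let
\[
\gamma(s,u):=\{c\in C\mid \msf{mem}(c)\cap(s\cup u)\ne\emptyset\},\qquad
\delta(s,u):=\{r\in R\mid \msf{cl}(r)\subseteq\gamma(s,u)\}.
\]
The \emph{run} on inputs $u_1,u_2,\ldots$ is given by $s_0:=\emptyset$ and $s_t:=\delta(s_{t-1},u_t)$. A configuration is \emph{reachable} if it occurs in some run.

The network is \emph{silent} if every reachable configuration contains all the outputs or none. It \emph{echoes} an input $u$ with $1\in u$, with \emph{delay} $\tau\ge1$, if in the run on $u,\emptyset,\emptyset,\ldots$ the outputs in $s_\tau$ are exactly the $o_i$ with $i\in u$, and no other $s_t$ contains an output.
\end{definition}

In other words, each register is updated by a monotone formula in conjunctive normal form (CNF) that is false when all its variables are false. We specify networks by such updates, writing $r'$ for the next value of $r$ and $x_i$ for the value of input $i$.

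\begin{lemma}\label{lem:sat}
From a CNF formula $\Phi$ with $m\ge1$ variables, one can compute in polynomial time a network with $2m+1$ inputs that echoes some input with delay $2$ if $\Phi$ is satisfiable, and is silent otherwise.
\end{lemma}
\begin{proof}
We identify the inputs $2,\ldots,2m+1$ with the literals, and read $\Phi$ as a monotone CNF $\Phi(x)$ over these inputs. For each variable $v$ and each input $i\in[1,2m+1]$, we set
\[
\msf{clash}_v' := x_v\wedge x_{\neg v},\qquad
\msf{pass}_i' := x_i\wedge\Phi(x),\qquad
o_0' := \bigvee_v \msf{clash}_v,\qquad
o_i' := \msf{pass}_i\vee\bigvee_v \msf{clash}_v .
\]
If $\Phi$ is satisfiable, let $u$ consist of $1$ and the true literals of a satisfying valuation. The run on $u,\emptyset,\ldots$ has $s_1=\{\msf{pass}_i\mid i\in u\}$, $s_2=\{o_i\mid i\in u\}$, and is empty afterwards.

If $\Phi$ is unsatisfiable, any set of literals that meets all its clauses contains two opposite literals. Thus a reachable configuration that contains some $\msf{pass}_i$ also contains some $\msf{clash}_v$. All outputs then receive the same value at every step.
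\end{proof}

\begin{lemma}\label{lem:lba}
There is a $\PSPACE$-complete language $A$ such that, from a word $w$, one can compute in polynomial time a network with one input that echoes $\{1\}$ with delay at most $2^{|R|}$ if $w\in A$, and is silent otherwise.
\end{lemma}
\begin{proof}
Fix a deterministic linear bounded automaton with a $\PSPACE$-complete language $A$. We write its configurations on $w$ as words in $\Sigma^m$, with $m=O(|w|)$. The next symbol of a cell is a function $g$ of the symbols in that cell and its neighbors. We may assume that the automaton runs forever, and that a special symbol $\msf{acc}$ appears in cell $1$ at exactly one step if $w\in A$, and never otherwise.

We use a register $r_{i,a}$ for each cell $i$ and symbol $a$, with update
\[
r_{i,a}' := \bigvee_{g(c,d,e)=a}\ (r_{i-1,c}\wedge r_{i,d}\wedge r_{i+1,e}),
\]
where a missing neighbor is omitted. If $a$ is the initial symbol of cell $i$, we add $x_1$ as a further disjunct. Since $\Sigma$ is fixed, these updates have monotone CNFs of constant size. We add four registers:
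\[
\msf{seen}':=\msf{seen}\vee x_1,\qquad
\msf{err}':=\msf{err}\vee(\msf{seen}\wedge x_1),\qquad
o_0':=\msf{err},\qquad
o_1':=\msf{err}\vee r_{1,\msf{acc}} .
\]
Call a step with input $\{1\}$ a pulse. Before the first pulse the configuration is empty. From the first pulse on, and as long as there is no second one, $\msf{err}$ is false and the registers $r_{i,a}$ encode the successive configurations of the automaton. From the second pulse on, $\msf{err}$ is true.

If $w\notin A$, every reachable configuration containing $r_{1,\msf{acc}}$ therefore contains $\msf{err}$, so $o_0$ and $o_1$ always agree. If $w\in A$, then after a single pulse $o_0$ is never true and $o_1$ is true exactly once. This happens by step $|\Sigma|^m+1\le 2^{|R|}$, as no configuration repeats before acceptance.
\end{proof}

\subsection{From networks to Kripke structures}

We fix a network $M$ with $k$ inputs and an integer $N\ge1$. For $s\subseteq R$ and $D\subseteq C$, we let
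\[
V:=R\cup C\cup\{\hub,\one,\zero\},\qquad
\Even(s):=\{\one\}\cup s,\qquad
\Odd(D):=\{\hub,\one\}\cup R\cup D .
\]

\begin{definition}\label{def:K}
The structure $K(M,N)$ has levels $0,\ldots,N$. Each level $j$ contains states $o_0^j,\ldots,o_k^j$, called its outputs.

\emph{Level $0$} has, besides its outputs, the states $\top$, $\bot$, $d_1,\ldots,d_{2k-1}$ and $e_0,\ldots,e_{2k-1}$. Its edges are:
\begin{itemize}
\item $\top\to\top$ and $\bot\to\bot$;
\item $d_1\to\top,\bot$ and $d_{i+1}\to d_i$; \quad $e_0\to\bot$ and $e_{i+1}\to e_i$;
\item $o_0^0\to\top,\bot$, and $o_i^0\to\top,\ e_{2k-1},\ d_{2(k-i)+1}$ for $i\in[1,k]$.
\end{itemize}

\emph{Level $j\ge1$} is a copy of $V$, whose outputs are the copies of $o_0,\ldots,o_k$. Its internal edges are:
\begin{itemize}
\item from each register $r$ to the clauses in $\msf{cl}(r)$, and from each clause $c$ to the registers in $\msf{mem}(c)$;
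\item in both directions between $\hub$ and every state of $V$, including $\hub$ itself;
\item in both directions between $\one$ and every state of $R\cup\{\one\}$;
\item in both directions between $\zero$ and every state of $C\cup\{\zero\}$.
\end{itemize}
Its remaining edges lead to the outputs of level $j-1$:
\begin{itemize}
\item every state of $V$ has an edge to $o_0^{j-1}$;
\item for $i\in[1,k]$, every state of $\Odd(\gamma(\emptyset,\{i\}))$ has an edge to $o_i^{j-1}$.
\end{itemize}
The proposition $p$ holds in $\top$ and $e_0$ only. The sample $\mathcal{S}(M,N)$ consists of two copies of $K(M,N)$: a positive one with initial state $o_1^N$ and a negative one with initial state $o_0^N$.
\end{definition}

When a level $j\ge1$ is fixed, we identify it with $V$. The \emph{trace} $\tr(\psi)\subseteq V$ of a formula $\psi$ is the set of states of that level that satisfy it. For $S\subseteq V$, we let $\pre(S)$ be the set of states of $V$ with an internal edge to $S$. We let $\ext(\psi)$ be the set of states of $V$ with a successor in level $j-1$ that satisfies $\psi$. Thus
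\begin{equation}\label{eq:next}
\tr(\exists\lX\psi)=\pre(\tr(\psi))\cup\ext(\psi).
\end{equation}

\begin{observation}\label{obs}
For all $S\subseteq V$, $s\subseteq R$ and $u\subseteq[1,k]$:
\begin{enumerate}[label=\alph*)]
\item If $o_0^{j-1}\models\psi$, then $\ext(\psi)=V$. Otherwise, let $v:=\{i\mid o_i^{j-1}\models\psi\}$. Then $\ext(\psi)=\emptyset$ if $v=\emptyset$, and $\ext(\psi)=\Odd(\gamma(\emptyset,v))$ if $v\neq\emptyset$.
\item If $\hub\in S$, then $\pre(S)=V$. If $S\neq\emptyset$, then $\hub\in\pre(S)$.
\item $\pre(\Even(s))=\Odd(\gamma(s,\emptyset))$.
\item $\pre(V\setminus\Odd(\gamma(s,u)))=V\setminus\Even(\delta(s,u))$.
\end{enumerate}
\end{observation}
\begin{proof}
Items a) and b) restate the definition. For c), the predecessors of $\one$ are $\hub$, $\one$ and all registers, and the only further predecessors of $s$ are the clauses with a member in $s$. For d), the argument of $\pre$ is $\{\zero\}\cup(C\setminus\gamma(s,u))$. Its predecessors are $\hub$, $\zero$, all clauses, and the registers with a clause outside $\gamma(s,u)$.
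\end{proof}

We will also use that $\gamma(s,u)=\gamma(s,\emptyset)\cup\gamma(\emptyset,u)$.

\subsubsection{When the network echoes}

\begin{lemma}\label{lem:yes}
If $M$ echoes $u$ with delay $\tau$, then a chain of length $2(k+N\tau)+1$ separates $\mathcal{S}(M,N)$. If $k=1$, this chain is $(\forall\lX\exists\lX)^{1+N\tau}p$.
\end{lemma}
\begin{proof}
Let $\phi_0:=p$ and $\phi_t:=Q_t\lX\phi_{t-1}$, where $Q_{2m}:=\forall$ for all $m$, $Q_{2m-1}:=\forall$ if $m\in[1,k]\setminus u$, and $Q_{2m-1}:=\exists$ otherwise. We say that a state is true at time $t$ if it satisfies $\phi_t$. Let $T_j:=k+j\tau$. We prove the following by induction on $j$.
\begin{itemize}
\item[(i)] The outputs of level $j$ that are true at time $2m$ are the $o_i^j$ with $i\in u$ if $m=T_j$, and there are none if $m\ne T_j$.
\item[(ii)] For $m>T_j$, all outputs of level $j$ are true at time $2m-1$.
\end{itemize}

In level $0$, the state $\top$ is always true and $\bot$ never is. The state $e_i$ is true at time $i$ only. The state $d_i$ is true at time $t$ iff $t\ge i$ and $Q_{t-i+1}=\exists$. Since even steps are universal, $o_0^0$ is false at all even times, and the only even time at which some $o_i^0$ can be true is $2k$. At that time it is true iff $d_{2(k-i)+1}$ is true at time $2k-1$, that is, iff $Q_{2i-1}=\exists$, that is, iff $i\in u$. This gives (i). Item (ii) holds because every output has an edge to $\top$.

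Let $j\ge1$. The trace of $\phi_0$ is empty, and it stays empty up to time $2T_{j-1}$. Indeed, before each odd step in this range, all successors of the level are false, by (i) for level $j-1$. Each even step is universal, and $\hub$ is false before it.

Now let $s_0,s_1,\ldots$ be the run of $M$ on $(u_1,u_2,\ldots)=(u,\emptyset,\emptyset,\ldots)$, and let $m=T_{j-1}+t$ with $t\ge1$. We claim that
\[
\tr(\phi_{2m-1})=\Odd(\gamma(s_{t-1},u_t))\qquad\text{and}\qquad \tr(\phi_{2m})=\Even(s_t).
\]
We argue by induction on $t$. Step $2m-1$ is existential, as $m>k$. By (i), the outputs of level $j-1$ that are true just before it are those indexed by $u_t$. The first equality then follows from \eqref{eq:next} and Observation~\ref{obs}: use a) and $u\ne\emptyset$ if $t=1$, and a) and c) if $t>1$. By (ii) for level $j-1$, we have $\ext(\neg\phi_{2m-1})=\emptyset$. Since $\phi_{2m}\equiv\neg\exists\lX\neg\phi_{2m-1}$, the second equality follows from d).

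The claim gives (i) for level $j$ because $M$ echoes $u$, and (ii) because $R\subseteq\Odd(D)$ for all $D$. Finally, since $1\in u$, item (i) for $j=N$ shows that $\phi_{2T_N}$ holds in $o_1^N$ and fails in $o_0^N$.
\end{proof}

\subsubsection{When the network is silent}

In this part, formulas may also contain the constant $\msf{True}$. We first describe the traces that we want to keep track of.

\begin{definition}
A subset of $V$ is \emph{regular} if it, or its complement in $V$, is one of $\emptyset$, $\Even(s)$ or $\Odd(\gamma(s,u))$, for some reachable configuration $s$ and some input $u$.
\end{definition}

If $M$ is silent, every regular set contains all the outputs or none. The next two lemmas concern a fixed level $j\ge1$. They assume nothing about the truth values of the formulas on the other levels.

\begin{lemma}\label{lem:next}
If $\tr(\psi)$ is regular, then so are the traces of $\neg\psi$, $\exists\lX\psi$ and $\forall\lX\psi$.
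\end{lemma}
\begin{proof}
Regular sets are closed under complement, so it suffices to treat $\exists\lX\psi$. Let $S:=\tr(\psi)$, $E:=\ext(\psi)$ and $Z:=\pre(S)\cup E$. If $\hub\in S$ or $E=V$, then $Z=V$. Otherwise $E$ is empty or equal to $\Odd(\gamma(\emptyset,v))$ for some $v\ne\emptyset$, and there are three cases for $S$.
\begin{itemize}
\item If $S=\emptyset$, then $Z=E$, which is regular.
\item If $S=\Even(s)$, then by Observation~\ref{obs}~c), $Z$ is $\Odd(\gamma(s,\emptyset))$ or $\Odd(\gamma(s,v))$.
\item If $S=V\setminus\Odd(\gamma(s,u))$, then $\pre(S)=V\setminus\Even(\delta(s,u))$ by Observation~\ref{obs}~d), and $\delta(s,u)$ is reachable. If $E=\emptyset$, then $Z$ is this regular set. Otherwise $E$ contains $\{\one\}\cup R$, and $Z=V$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:fix}
Let $\chi$ be a fixed-point formula whose arguments have regular traces. If $\chi$ has two arguments, assume that one of them is constant on $V$. Then $\tr(\chi)$ is $\emptyset$, $V$, or the trace of an argument.
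\end{lemma}
\begin{proof}
Every non-empty regular set $S$ has a \emph{center}: a state of $S$ with edges to and from every state of $S$. This is $\hub$ if $\hub\in S$. Otherwise it is $\one$ if $S=\Even(s)$, and $\zero$ if $S=V\setminus\Odd(D)$.

Let $Q$ be the quantifier of $\chi$, $Z:=\tr(\chi)$ and $Y:=\tr(Q\lX\chi)$. Substitute the constant argument, if there is one, in the expansion law \eqref{eq:exp}. Either the conclusion is immediate, or we obtain
\[
Z=S\cup Y\qquad\text{or}\qquad Z=S\cap Y,
\]
where $S$ is the trace of an argument. We show that $Z\in\{\emptyset,V,S\}$. If $Q=\exists$, then $\pre(Z)\subseteq Y$ by \eqref{eq:next}. If $Q=\forall$, the same inclusion holds after complementing $Z$, $Y$ and $S$, which merely exchanges the two equations. So we may assume that $\pre(Z)\subseteq Y$, and also that $Z\neq\emptyset$.

If $Z=S\cup Y$, then $\pre(Z)\subseteq Z$. By Observation~\ref{obs}~b), we get $\hub\in Z$ and then $Z=V$.

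If $Z=S\cap Y$, then $S\cap\pre(Z)\subseteq Z\subseteq S$. The center of $S$ has an edge to $Z$, so it belongs to $Z$. Every state of $S$ has an edge to the center, so $Z=S$.
\end{proof}

We can now prove that the length doubles at each level.

\begin{lemma}\label{lem:no}
Assume that $M$ is silent. For all $j\in[0,N]$, every $\CTL$-formula with fewer than $2^j$ occurrences of $p$ is constant on the outputs of level $j$. In particular, $p$ occurs at least $2^N$ times in every formula that separates $\mathcal{S}(M,N)$.
\end{lemma}
\begin{proof}
We argue by induction on $j$. A formula without $p$ is constant on the whole structure, which settles $j=0$. Let $j\ge1$, and call a formula \emph{light} if it has fewer than $2^{j-1}$ occurrences of $p$.

\emph{Light formulas are constant on level $j$.} We use structural induction, noting that sub-formulas of light formulas are light. The claim is clear for $p$, $\msf{True}$ and Boolean operators. For fixed-point formulas it follows from Lemma~\ref{lem:fix}. Consider $\exists\lX\psi$, the case of $\forall\lX\psi$ being dual. The set $\pre(\tr(\psi))$ is $\emptyset$ or $V$, since $\tr(\psi)$ is. By the hypothesis for $j-1$, the formula $\psi$ is constant on the outputs of level $j-1$. Hence $\ext(\psi)$ is also $\emptyset$ or $V$, and we conclude with \eqref{eq:next}.

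\emph{Formulas with fewer than $2^j$ occurrences of $p$ have a regular trace on level $j$.} We use structural induction again. The traces of $p$ and $\msf{True}$ are $\emptyset$ and $V$. Unary operators are handled by Lemmas~\ref{lem:next} and~\ref{lem:fix}. If the main operator is binary, one of its arguments is light, hence constant on level $j$. For a temporal operator, Lemma~\ref{lem:fix} then applies. For a Boolean connective, the trace is $\emptyset$, $V$, the trace of the other argument, or the complement of that trace.

Since $M$ is silent, a formula with a regular trace is constant on the outputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $M$ be given by Lemma~\ref{lem:sat} for the first item and by Lemma~\ref{lem:lba} for the second. Let $\lambda$ be an upper bound on the size of the description of $M$, polynomial in the instance and larger than a suitable constant. We set $N:=\lambda^{\lceil 3/\varepsilon\rceil}$ and output $\mathcal{S}(M,N)$.

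The size $n$ of this sample satisfies $5N\le n\le cN\lambda^2$ for an absolute constant $c$. Thus $n^\varepsilon\ge\lambda^3\ge c\lambda^2$, which gives $N\ge n^{1-\varepsilon}$. By Lemma~\ref{lem:no}, negative instances yield bad samples. For positive instances, Lemma~\ref{lem:yes} yields a separating chain. Its length is $2k+4N+1\le5N\le n$ in the first case, and at most $5N2^\lambda\le2^{\lambda^3}\le2^{n^\varepsilon}$ in the second.
\end{proof}

\subsection{Upper bounds}

The next proposition holds because a formula of exponential length can be guessed and evaluated without being stored. For $b=\infty$ we use the evaluation order of Sethi and Ullman~\cite{SU70}.

\begin{proposition}\label{prop:pspace}
For all $\Op$ and $b$, the problem $\Learn{\len}{\Op,b}$ is in $\PSPACE$. If $b$ is finite, so is $\Learn{\size}{\Op,b}$.
\end{proposition}
\begin{proof}
The \emph{value} of a formula is the set of states of the sample that satisfy it. By Savitch's theorem, non-deterministic algorithms suffice.

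Let $b=\infty$. We guess at most $B$ instructions, one at a time, for a stack of values. An instruction pushes the value of a proposition, applies a unary operator to the top value, or applies a binary operator to the two top values in either order. We accept if a single value remains and it separates the sample. A formula with $\ell$ leaves can be evaluated with a stack of height at most $1+\log\ell$, by starting with the argument that has more leaves. We may therefore limit the height to $1+\log B$.

Let $b$ be finite. List the distinct sub-formulas of a formula $\phi$ with $\msf{bin}(\phi)\le b$, arguments first, and evaluate them in this order. At any point before the end, let $U$ be the set of those not yet evaluated. The members of $U$ have at most $|U|+b$ argument positions in total. At least $|U|-1$ of these are filled by members of $U$, since each member other than $\phi$ is an argument of a later one. So at most $b+1$ computed values are still needed. It thus suffices to guess a straight-line program over $b+2$ stored values, with at most $B$ instructions of which at most $b$ are binary. For the measure $\len$, we also store with each value the length of its formula, and reject if it exceeds $B$.
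\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Membership is Proposition~\ref{prop:pspace}. For hardness, apply the second item of Theorem~\ref{thm:gap} with $\varepsilon=1/3$ and $B:=2^{\lceil n^{1/3}\rceil}$. Chains are available for all $b$ and all $\Op$ containing $\lX$.
\end{proof}

The classical construction below (see~\cite{BCG88,Cle90}) shows that the exponent in Theorem~\ref{thm:gap} is essentially optimal.

\begin{proposition}\label{prop:refine}
In polynomial time, one can decide whether a sample of size $n$ is separable in $\CTL$ and, if so, compute the list of sub-formulas of a separating formula over $\{\lX,\neg,\wedge\}$ of length $2^{O(n)}$.
\end{proposition}
\begin{proof}
Maintain a partition of the states, initially trivial, with a formula defining each block. As long as possible, split a block by a proposition or by $\exists\lX\psi$, where $\psi$ defines a block. There are fewer than $n$ splits, and each takes the maximal length from $\ell$ to at most $2\ell+3$. The final partition is a bisimulation, so all $\CTL$-formulas are constant on its blocks. If the sample is separable, it is therefore separated by the disjunction of the blocks that contain an initial state of a positive structure.
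\end{proof}

\subsection{Consequences}

We take the minimal length of a non-separable sample to be $\infty$. For full $\CTL$ this convention plays no role, by Proposition~\ref{prop:refine}.

\begin{corollary}\label{cor:approx}
Let $\lX\in\Op$, and let $s$ denote the minimal length of a formula over $\Op$ that separates a sample of size $n$. The following hold already for two examples over one proposition.
\begin{enumerate}
\item For all $\varepsilon>0$, it is $\PSPACE$-hard to approximate $s$ within a factor $2^{n^{1-\varepsilon}}$.
\item Unless $\msf{P}=\NP$, no polynomial-time algorithm finds a separating formula of length $O(2^{s/6})$, even if it may output it as a list of sub-formulas.
\item Under the Exponential Time Hypothesis, no algorithm prints the syntax tree of a separating formula in time $2^{o(s)}n^{O(1)}$.
\item Unless $\NP=\msf{RP}$, no PAC learner that prints the syntax tree of its hypothesis runs in time polynomial in the length of the target, the size of the examples, and the inverse error and confidence parameters.
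\end{enumerate}
In the last three items, the output may be any $\CTL$-formula.
\end{corollary}
\begin{proof}
The first item follows from the second item of Theorem~\ref{thm:gap}, applied with a smaller $\varepsilon$.

For the others, take the network $M$ of Lemma~\ref{lem:sat} for a 3-CNF formula $\Phi$ with $m$ clauses, and let $N:=2k+1=O(m)$. If $\Phi$ is satisfiable, then $\mathcal{S}(M,N)$ has $s\le5N$. Otherwise all its separating formulas have length at least $2^N$. We run the supposed algorithm for the time that it needs when $s\le 5N$, and accept if it outputs a separating formula of length less than $2^N$. This test takes time polynomial in the output. For large $N$, it decides the satisfiability of $\Phi$.

In the second item this takes polynomial time. In the third it takes time $2^{o(m)}$, which the Exponential Time Hypothesis excludes by the sparsification lemma~\cite{IPZ01}. In the fourth, following~\cite{PV88}, we run the learner on the uniform distribution over the two examples, with error $1/3$. A hypothesis with this error separates the sample, so we obtain an $\msf{RP}$ algorithm.
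\end{proof}

On Kripke structures, $\exists\lX$ and $\forall\lX$ are the modalities of basic modal logic and of $\mathcal{ALC}$ with one role. The lower bounds above therefore hold for these logics as well. They also hold for Hennessy--Milner logic, whose formulas are built from $\msf{True}$, $\neg$, $\wedge$ and $\langle a\rangle$, and are evaluated on labeled transition systems.

\begin{corollary}\label{cor:hml}
Given two states of a labeled transition system of size $n$ and an integer $B$ in binary, it is $\PSPACE$-complete to decide whether they are distinguished by a Hennessy--Milner formula with at most $B$ modalities. Approximating the least number of modalities within a factor $2^{n^{1-\varepsilon}}$ is $\PSPACE$-hard for all $\varepsilon>0$. Two actions suffice.
\end{corollary}
\begin{proof}
After simplifying modality-free sub-formulas and double negations, a formula with at most $B$ modalities has length $O(B)$. The stack algorithm of Proposition~\ref{prop:pspace} then applies, with a second counter for modalities.

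For hardness, label all edges of $K(M,N)$ by an action $a$. Add an edge labeled $a'$ from each state satisfying $p$ to a new state without successors. A chain of length $\ell$ becomes a formula with $\ell$ modalities. Conversely, on the original states, $\langle a\rangle$ acts as $\exists\lX$, and each formula $\langle a'\rangle\psi$ is equivalent to $p$ or to $\neg\msf{True}$. So a formula with $\ell$ modalities becomes a $\CTL$-formula with at most $\ell$ occurrences of $p$. We conclude with Lemmas~\ref{lem:yes} and~\ref{lem:no}, as in the proof of Theorem~\ref{thm:gap}.
\end{proof}

This is minimality among all distinguishing formulas, as defined in~\cite{MG23}. The decision problem MIN-DIST of that paper additionally bounds the modal depth by the number of states, and we do not claim $\PSPACE$-hardness under that restriction.

\section{Learning formulas with few sub-formulas}
\label{sec:size}

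We turn to the measure $\size$. Each subsection below proves one item of the following theorem.

\begin{theorem}\label{thm:size}
Assume that $\lX\in\Op$.
\begin{enumerate}
\item For all finite $b$, the problem $\Learn{\size}{\Op,b}$ is $\PSPACE$-complete.
\item If $\Op$ contains $\{\wedge,\vee\}$, $\{\neg,\wedge\}$ or $\{\neg,\vee\}$, then $\Learn{\size}{\Op,\infty}$ is $\NP$-complete.
\item If $*\in\{\wedge,\vee\}$ and $\{\lX,*\}\subseteq\Op\subseteq\{\lX,\lF,\lG,*\}$, then $\Learn{\size}{\Op,\infty}$ is $\NEXP$-complete, already with four propositions.
\end{enumerate}
\end{theorem}

A set $\Op$ without binary operators falls under the first item, with $b=0$.

\subsection{With boundedly many binary operators}

\begin{proof}[Proof of Theorem~\ref{thm:size}, item 1]
Membership is Proposition~\ref{prop:pspace}. For hardness we use the instances from the proof of Theorem~\ref{thm:length}. A chain has the same size and length. A formula $\phi$ that separates a bad sample has at least $2^{n^{2/3}}$ leaves, so $\msf{bin}(\phi)\ge n^{2/3}$, which exceeds $b$ for large $n$.
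\end{proof}

\subsection{With both conjunction and disjunction}

With a unary bound, the problem is $\NP$-hard as soon as $\wedge$ or $\vee$ may be used without restriction~\cite[Section 3]{BNR}. Item 2 thus follows from the lemma below and a guess-and-check algorithm. The lemma extends the argument of Proposition~\ref{prop:refine} to fragments without negation and to games.

\begin{lemma}
Let $\Op$ be as in item 2. If a formula over $\Op$ separates a sample of size $n$, then one of size $O(n^5)$ does.
\end{lemma}
\begin{proof}
By De Morgan's laws we may use both $\wedge$ and $\vee$, at the cost of a constant factor. We maintain a list of $g$ formulas, called generators, which is initially empty. Add to the states of the sample two points $q_\top$ and $q_\bot$, deemed to satisfy every formula and no formula respectively. Write $q\preceq q'$ if every generator that holds in $q$ holds in $q'$. Call a formula \emph{closed} if the set $S$ of points satisfying it is upward closed for $\preceq$.

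A closed formula is equivalent, on the sample, to the disjunction over $q\in S$ of the conjunction of the generators that hold in $q$. These conjunctions are non-empty, since $q\not\preceq q_\bot$, and the disjunction is non-empty, since $q_\top\in S$. This \emph{normal form} adds $O(ng)$ sub-formulas.

Go through the sub-formulas $\psi$ of a separating formula, arguments first. Whenever $\psi$ is not closed, add a generator equivalent to it on the sample: $\psi$ itself if it is a proposition, and otherwise its main operator applied to the normal forms of its arguments. This makes $\psi$ closed, keeps closed formulas closed, and removes at least one pair from $\preceq$. Hence $g\le(n+2)^2$ at the end, and the normal form of the separating formula has size $O(ng^2)$.
\end{proof}

\subsection{With conjunction only}

Membership in item 3 is Proposition~\ref{prop:nexp}. For hardness it suffices to treat $*=\wedge$. Indeed, all structures below have one initial state. So the case of $\vee$ follows by complementing the labels, exchanging $\mathcal{P}$ and $\mathcal{N}$, and dualizing the operators.

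We reduce from \emph{succinct hitting set}. The input is a circuit $\Gamma$ with $2m$ inputs and an integer $\kappa$ in binary. For $x\in\{0,1\}^m$, let $C_x:=\{e\in\{0,1\}^m\mid\Gamma(x,e)=1\}$. The question is whether some set $H$ with $|H|\le\kappa$ meets every $C_x$.

This problem is $\NEXP$-hard. Indeed, satisfiability of a 3-CNF formula whose clauses are described by a circuit is $\NEXP$-complete~\cite[Section 20.1]{Pap94}. Take the literals as elements, the clauses and the pairs $\{v,\neg v\}$ as sets, and the number of variables as $\kappa$.

\paragraph{Overview of the reduction.}
The negative structure forces a separating formula to contain one branch for each $x$. The positive structures force this branch to spell out an element $e\in C_x$, and then an exponentially long word that ends with $e$. Two branches can share this long part only if they choose the same element. The size of the formula then measures the number of distinct elements chosen.

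\paragraph{Formal definitions and proofs.}
Let $g$ be the number of gates of $\Gamma$, and let $\msf{val}(x,e)\in\{0,1\}^g$ list their values on input $(x,e)$. Let $r$ be the least integer such that $\ell:=r2^r$ satisfies
\begin{equation}\label{eq:ell}
4\ell>7+2^m(8m+4g+7).
\end{equation}
Let $z\in\{0,1\}^\ell$ be the concatenation of the $r$-bit representations of $0,1,\ldots,2^r-1$, least significant bit first. We set
\[
W:=\{\,x\cdot e\cdot\msf{val}(x,e)\cdot z\cdot e \mid x\in\{0,1\}^m,\ e\in C_x\,\}.
\]

\begin{lemma}\label{lem:dfa}
One can compute in polynomial time complete deterministic finite automata over $\{0,1\}$ whose languages intersect in $W$.
\end{lemma}
\begin{proof}
Each automaton checks the format of the word: $2m+g$ bits, then blocks of $r$ bits up to and including the first all-ones block, then $m$ bits. With a constant number of extra bits of memory, it also checks one of the following conditions.
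\begin{itemize}
\item A given gate has the correct value, and this value is $1$ if it is the output gate.
\item A given bit agrees in the two copies of $e$.
\item For a given $i\in[1,r]$, bit $i$ of the first block is $0$, and bit $i$ changes from a block to the next exactly when bits $1,\ldots,i-1$ of the earlier block are all $1$. \qedhere
\end{itemize}
\end{proof}

\begin{definition}
Let $\prop:=\{0,1,\sep,\fin\}$ and $B:=4\ell(\kappa+1)-1$.

Each automaton of Lemma~\ref{lem:dfa}, with transition function $\Delta$ and initial state $d_0$, gives a \emph{positive} structure. It has an \emph{inner} state $(d,a)$ labeled $\{a\}$ for each automaton state $d$ and each $a\in\{0,1,\sep\}$. It also has a state $f$ labeled $\{\fin\}$ and a state $\bot$ labeled $\emptyset$. For $\beta\in\{0,1\}$, its edges are
\[
(d,\beta)\to(d,\sep),\qquad (d,\sep)\to(\Delta(d,\beta),\beta),\qquad (d,\sep)\to f\ \text{ if $d$ is accepting},
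\]
together with an edge from every state to $\bot$. The initial state is $(d_0,0)$.

The single \emph{negative} structure has \emph{main} states $\nu_0,\ldots,\nu_m$ and $\nu_i^\beta$, for $i<m$ and $\beta\in\{0,1\}$, all labeled $\{0,1,\sep\}$. It has \emph{escape} states $\eta$, labeled $\emptyset$, and $\eta_\beta$, labeled $\prop\setminus\{\beta\}$. It also has a state $\top$ labeled $\prop$. For $i<m$, its edges are
\[
\nu_i\to\nu_i^0,\nu_i^1,\eta,\qquad \nu_i^\beta\to\nu_{i+1},\eta_\beta,\qquad \nu_m\to\nu_m,\eta,\qquad \eta,\eta_0,\eta_1,\top\to\top .
\]
The initial state is $\nu_0$.
\end{definition}

An inner state $q$ has at most one successor labeled by a given proposition $a$, which we denote $q\cdot a$. For a set $P$ of inner states, $P\cdot a$ is defined when $q\cdot a$ exists for all $q\in P$. A word over $\prop$ is \emph{readable} from $P$ if it can be applied to $P$ letter by letter in this way. Let $P_0$ be the set of initial states of the positive structures. The words that end with $\fin$ and are readable from $P_0$ are exactly the words
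\[
\widehat w:=\sep\,w_1\,\sep\,w_2\cdots\sep\,w_{|w|}\,\sep\,\fin\qquad\text{with } w\in W.
\]

\begin{lemma}\label{lem:upper}
If there is a hitting set $H$ with $|H|\le\kappa$, then a formula of size at most $B$ that uses only $\exists\lX$ and $\wedge$ separates the sample.
\end{lemma}
\begin{proof}
For a bit $\beta$, write $\langle\beta\rangle\psi:=\exists\lX(\sep\wedge\exists\lX(\beta\wedge\psi))$, and extend this notation to words. Let $\omega:=\exists\lX(\sep\wedge\exists\lX\fin)$. For each $x\in\{0,1\}^m$, pick $e_x\in H\cap C_x$ and set
\[
\psi_x:=\langle e_x\cdot\msf{val}(x,e_x)\rangle\,\langle z\cdot e_x\rangle\,\omega .
\]
For binary words $y$ with $|y|<m$, set
\[
\psi_y:=\exists\lX\big(\sep\wedge(\exists\lX(0\wedge\psi_{y0})\wedge\exists\lX(1\wedge\psi_{y1}))\big).
\]
Let $\phi$ be the formula $\psi_y$ for the empty word $y$. Every branch of $\phi$ spells $\widehat w$ for some $w\in W$, so $\phi$ holds on $P_0$.

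The formula $\omega$ fails in $\nu_m$, and if $\psi$ fails in $\nu_m$ then so does $\langle\beta\rangle\psi$. Hence each $\psi_x$ fails in $\nu_m$. If $\psi_{y0}$ and $\psi_{y1}$ fail in $\nu_{i+1}$, then $\exists\lX(\beta\wedge\psi_{y\beta})$ fails in $\nu_i^\beta$ for both $\beta$, so $\psi_y$ fails in $\nu_i$. By induction, $\phi$ fails in $\nu_0$.

The propositions and $\omega$ account for $7$ sub-formulas. The formulas $\langle z\cdot e\rangle\omega$ add at most $4(\ell+m)$ for each $e\in H$. The formulas $\psi_x$ add at most $4(m+g)$ each, and the remaining $\psi_y$ at most $7$ each. In total, $\size(\phi)\le4\ell\kappa+7+2^m(8m+4g+7)$, which is at most $B$ by \eqref{eq:ell}.
\end{proof}

For the converse, all formulas are over $\{\lX,\lF,\lG,\wedge\}$. Such formulas hold in $\top$ and fail in $\bot$. We say that $\chi$ \emph{entails} a proposition $a$ if every state that satisfies $\chi$, in any structure, satisfies $a$.

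\begin{lemma}\label{lem:descent}
Let $P$ be a non-empty set of inner states and $\nu$ a main state. Suppose that $\psi$ holds on $P$ and fails in $\nu$. Then $\psi$ has a sub-formula $\exists\lX\chi$ that holds on $P$ and fails in $\nu$. Moreover, there is $a\in\prop$ such that $\chi$ entails $a$, the set $P\cdot a$ is defined, and $\chi$ holds on $P\cdot a$. If $\nu=\nu_i^\beta$, then $a=\beta$.
\end{lemma}
\begin{proof}
First, a formula that fails in an escape state entails a proposition missing from the label of that state. This follows by induction. It is clear for propositions and conjunctions. Formulas $Q\lX\chi$ and $Q\lF\chi$ hold in escape states. A formula $Q\lG\chi$ entails whatever $\chi$ entails, and it fails in an escape state only if $\chi$ does.

Let $\theta$ be a minimal sub-formula of $\psi$ that holds on $P$ and fails in $\nu$. We exclude all shapes but one.
\begin{itemize}
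\item It is not a proposition, since the label of $\nu$ contains the label of every inner state. By minimality, it is not a conjunction.
\item It is not $\forall\lX\chi$ or $\forall\lG\chi$, since inner states have an edge to $\bot$. It is not $\exists\lF\chi$, since $\nu$ reaches $\top$.
\item If $\theta=\forall\lF\chi$, then $\chi$ fails in $\nu$, and $\chi$ holds on $P$ because of the edges to $\bot$. This contradicts minimality.
\item If $\theta=\exists\lG\chi$, then $\chi$ holds on $P$, so by minimality it holds in $\nu$. It must then fail in the escape successor of $\nu$, and so it entails a proposition. But no inner state shares a proposition with a successor, so $\theta$ fails on $P$, a contradiction.
\end{itemize}
Thus $\theta=\exists\lX\chi$. The formula $\chi$ fails in the escape successor of $\nu$, so it entails a proposition $a$, with $a=\beta$ if that successor is $\eta_\beta$. Each $q\in P$ has a successor that satisfies $\chi$, and this successor can only be $q\cdot a$.
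\end{proof}

In the lemma, $\chi$ fails in all successors of $\nu$. So unless $a=\fin$, we can apply the lemma again to $\chi$, $P\cdot a$ and any main successor of $\nu$. We call this iteration a \emph{descent}. The formula shrinks at each step, so a descent terminates, and it reads a word that ends with $\fin$ and is readable from $P$.

\begin{lemma}\label{lem:lower}
If $\phi$ separates the sample, then there is a hitting set $H$ with $4\ell|H|\le\size(\phi)$.
\end{lemma}
\begin{proof}
For $x\in\{0,1\}^m$, perform a descent from $\phi$ and $P_0$ along the main states
\[
\nu_0,\ \nu_0^{x_1},\ \nu_1,\ \nu_1^{x_2},\ \ldots,\ \nu_m,\ \nu_m,\ \ldots
\]
For $i<m$, the only letter readable at $\nu_i$ is $\sep$, and the letter read at $\nu_i^{x_{i+1}}$ is $x_{i+1}$. So the descent reads $\widehat w$ for some $w\in W$ that starts with $x$. This word determines an element $e_x\in C_x$, and $H:=\{e_x\mid x\in\{0,1\}^m\}$ is a hitting set.

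For each $e\in H$, fix some $x$ with $e_x=e$. Consider the $2\ell$ steps of its descent that read the bits of $z$ and the separators before them. The $i$-th of these steps provides a sub-formula $\theta_{e,i}=\exists\lX\chi_{e,i}$ that holds on a set $P_{e,i}$ and fails in $\nu_m$. At this point $x$ and $e$ have been read. Hence exactly one word ending with $\fin$ is readable from $P_{e,i}$, namely the rest of $\widehat w$. The length of that word determines $i$, and its last bits determine $e$.

Suppose that $\theta_{e,i}=\theta_{e',i'}$. This formula holds on $P_{e,i}\cup P_{e',i'}$ and fails in $\nu_m$. A descent from there gives a word that ends with $\fin$ and is readable from both sets. Therefore $(e,i)=(e',i')$.

So the $2\ell|H|$ formulas $\theta_{e,i}$ are distinct, and hence so are the formulas $\chi_{e,i}$. Finally, each $\chi_{e,i}$ entails a proposition, whereas no $\theta_{e',i'}$ does, as it holds in $\eta$. This gives $4\ell|H|$ distinct sub-formulas of $\phi$.
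\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}, item 3]
The sample and the binary representation of $B$ can be computed in polynomial time. A hitting set of size at most $\kappa$ gives a separating formula over $\{\lX,\wedge\}$ of size at most $B$, by Lemma~\ref{lem:upper}. Conversely, by Lemma~\ref{lem:lower}, a separating formula over $\{\lX,\lF,\lG,\wedge\}$ of size at most $B$ gives a hitting set $H$ with $4\ell|H|<4\ell(\kappa+1)$.
\end{proof}

\section{Conclusion and future work}

For branching-time logics with the next operator, the $\NP$ upper bound on passive learning depends on writing the bound in unary. With a binary bound, minimizing the length is $\PSPACE$-complete in every such fragment, and no polynomial-time algorithm has a substantially better guarantee than partition refinement unless $\msf{P}=\PSPACE$. Minimizing the number of sub-formulas is $\NP$-, $\PSPACE$- or $\NEXP$-complete, according to the Boolean connectives.

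Several cases are not covered here. Our approximation results concern length; in the full logic the optimal size is polynomial, so no exponential gap exists for that measure. The last row of Table~\ref{tab:summary}, which includes $\{\lX,\wedge,\lU\}$, is not classified for size. Our reductions rely on $\lX$, and it would be interesting to know whether the same gap holds for $\CTL$ without it, or for $\ATL$ with only $\lF$ and $\lG$. Finally, Lemma~\ref{lem:fix} uses the expansion laws of $\CTL$, and we do not know whether Theorem~\ref{thm:gap} remains true when the separating formula may be taken in $\CTL^*$.

\begin{thebibliography}{99}
\small
\bibitem{AHK02} R.~Alur, T.~A. Henzinger, O.~Kupferman. Alternating-time temporal logic. \emph{J. ACM} 49(5), 2002.
\bibitem{BKS24} C.~Berkholz, D.~Kuske, C.~Schwarz. Modal logic is more succinct iff bi-implication is available in some form. STACS 2024.
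\bibitem{BN25} B.~Bordais, D.~Neider. A framework for computing upper bounds in passive learning settings. arXiv:2504.03517, 2025.
\bibitem{BNRfm} B.~Bordais, D.~Neider, R.~Roy. Learning branching-time properties in CTL and ATL via constraint solving. FM 2024.
\bibitem{BNR} B.~Bordais, D.~Neider, R.~Roy. The complexity of learning temporal properties. arXiv:2408.04486, 2024. Conference version: The complexity of learning LTL, CTL and ATL formulas, STACS 2025.
\bibitem{BCG88} M.~C. Browne, E.~M. Clarke, O.~Grumberg. Characterizing finite Kripke structures in propositional temporal logic. \emph{Theor. Comput. Sci.} 59, 1988.
\bibitem{Cle90} R.~Cleaveland. On automatically explaining bisimulation inequivalence. CAV 1990.
\bibitem{FG10} S.~Figueira, D.~Gor\'in. On the size of shortest modal descriptions. Advances in Modal Logic, 2010.
\bibitem{FJLPW19} M.~Funk, J.~C. Jung, C.~Lutz, H.~Pulcini, F.~Wolter. Learning description logic concepts: when can positive and negative examples be separated? IJCAI 2019.
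\bibitem{FJV25} M.~Funk, J.~C. Jung, T.~Voellmer. SAT-based bounded fitting for the description logic $\mathcal{ALC}$. arXiv:2507.21752, 2025.
\bibitem{Imm81} N.~Immerman. Number of quantifiers is better than number of tape cells. \emph{J. Comput. Syst. Sci.} 22(3), 1981.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.
\bibitem{Koz77} D.~Kozen. Lower bounds for natural proof systems. FOCS 1977.
\bibitem{MG23} J.~Martens, J.~F. Groote. Computing minimal distinguishing Hennessy--Milner formulas is NP-hard, but variants are tractable. CONCUR 2023.
\bibitem{MFL} C.~Mascle, N.~Fijalkow, G.~Lagarde. Learning temporal formulas from examples is hard. arXiv:2312.16336.
\bibitem{NG18} D.~Neider, I.~Gavran. Learning linear temporal properties. FMCAD 2018.
\bibitem{Pap94} C.~H. Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.
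\bibitem{Pfau26} S.~Pfau. Boolean basis and succinctness of modal logic and computation tree logic via Hella--Vilander games. arXiv:2611.41525, 2026.
\bibitem{PV88} L.~Pitt, L.~G. Valiant. Computational limitations on learning from examples. \emph{J. ACM} 35(4), 1988.
\bibitem{PW93} L.~Pitt, M.~K. Warmuth. The minimum consistent DFA problem cannot be approximated within any polynomial. \emph{J. ACM} 40(1), 1993.
\bibitem{PSS24} A.~Pommellet, D.~Stan, S.~Scatton. SAT-based learning of computation tree logic. IJCAR 2024.
\bibitem{SU70} R.~Sethi, J.~D. Ullman. The generation of optimal code for arithmetic expressions. \emph{J. ACM} 17(4), 1970.
\end{thebibliography}

\end{document}
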